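\documentclass{article}
\usepackage{indentfirst,latexsym}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{remk}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Irr}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wi}{\mathrm{wi}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spr}{sp}

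\begin{document}
\title{On the denominator formula and structure of non-integral modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that modular categories of prime exponent obey two basic identities of Lie theory. Let $p\geq5$ be a prime and $\C$ a modular category whose twists are $p$-th roots of unity. We construct a combination $\g$ of simple objects of $\C$ for which the Weyl denominator formula holds. Its coefficients have denominators bounded in terms of $p$ alone, and they are integers if $p<37$. If $p$ is regular, then the central charge of $\C$ is given, modulo integers, by the Sugawara formula for $\g$. We also prove an integrality theorem for arbitrary exponent. In particular, for a fixed exponent, the index of the largest weakly integral subcategory of $\C$ is bounded by a fixed power of the ratio of $\FPdim(\C)$ to its smallest Galois conjugate.
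\end{abstract}

\section{Introduction}
All categories below are linear over the field $\mathbb{C}$.

A modular category is a non-degenerate braided fusion category $\C$ with a spherical structure. We write $\Irr(\C)$ for its set of simple objects up to isomorphism, and $\Gr(\C)$ for its Grothendieck ring. Each $X\in\Irr(\C)$ has a dimension $d_X$ and a twist $\theta_X$, and it defines a character $\chi_X$ of $\Gr(\C)$ through the $S$-matrix. The exponent of $\C$ is the least $N$ such that $\theta_X^N=1$ for all $X$.

Ostrik and Yu \cite{OY} showed that the prime divisors of $\FPdim(\C)$ largely control the structure of a weakly group-theoretical category $\C$. They deduced that an integral modular category of dimension $p^md$, with $d$ square-free and prime to $p$, is nilpotent. Such conclusions depend on integrality. If $\C$ has prime exponent $p$, then $\dim(\C)$ is divisible only by the prime above $p$ \cite{BNRW}, so $\C$ is nilpotent when it is weakly integral. Without this assumption there are other examples, which come from quantum groups.

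Namely, let $\mathfrak{l}$ be a simply laced simple Lie algebra with rank $r$ and Coxeter number $h\leq p-2$. The weights $\lambda$ of level $p-h$ that lie in the root lattice label the simple objects of a modular category of exponent $p$. Its adjoint object $\mathfrak{l}$ has twist $e^{2\pi ih/p}$, and
\begin{align}\label{weyl}
\chi_\lambda(\mathfrak{l})=r+\sum_{\alpha>0}2\cos\frac{2\pi(\lambda+\rho,\alpha)}{p},\qquad
\frac{d_\lambda^2}{\dim(\C)}=p^{-r}\prod_{\alpha>0}\Big(2\sin\frac{\pi(\lambda+\rho,\alpha)}{p}\Big)^2,
\end{align}
see \cite[Section 3.3]{BK}. The second equation is a form of the Weyl denominator formula. The central charge is congruent modulo $\Z$ to the Sugawara value $\dim(\mathfrak{l})(1-h/p)$.

Since the work of Moore and Seiberg \cite{MS}, a central problem has been to decide how much of the theory of modular categories comes from Lie theory; see \cite{DMNO} for a formulation in terms of the Witt group. The first difficulty is that the axioms mention no Lie algebra.

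\begin{ques}\label{question}
Does every modular category of prime exponent have an adjoint object, for which the formulas of Weyl and Sugawara hold?
\end{ques}

Our first main result constructs this object in the Grothendieck ring. Let $h_p^+$ be the class number of $\Q(\cos\frac{2\pi}{p})$. Let $e(p)\geq0$ be the integer defined in subsection \ref{numbers}; it is zero exactly when $p$ is a regular prime.

\begin{theo}[Theorem \ref{denominator}]\label{main1}
Let $p\geq5$ be a prime and $\C$ a modular category of exponent $p$. Then each $d_X$ is the product of an integer power $p^{j(X)}$ and an algebraic unit. There is a unique $\g\in\Gr(\C)\otimes\Q$ such that, for every $X\in\Irr(\C)$,
\begin{align}\label{formula}
\chi_X(\g)=\sum_{a=1}^{(p-1)/2}m_a\cdot2\cos\frac{2\pi a}{p},\qquad
\frac{d_X^2}{\dim(\C)}=p^{2j(X)}\prod_{a=1}^{(p-1)/2}\Big(2\sin\frac{\pi a}{p}\Big)^{2m_a}
\end{align}
with the same rational numbers $m_a=m_a(X)$. Moreover, $h_p^+p^{e(p)}\g\in\Gr(\C)$.
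\end{theo}

The substance of the theorem is its last sentence. Orthogonality of characters allows denominators as large as $\dim(\C)$, while our bound does not depend on $\C$. Since $h_p^+=1$ for $p\leq151$ \cite{Mi}, the element $\g$ is a difference of two objects for every regular $p\leq151$, and in particular for $p<37$. In the examples \eqref{weyl} it is the adjoint object. It is a multiple of the unit object exactly when $\C$ is nilpotent.

The definition of $\g$ does not use the twists. Our second main result shows that it nevertheless computes the central charge. We write $[x:W]$ for the coefficient of $W$ in $x$, and $\bar d_W\in\mathbb{F}_p$ for the residue of $d_W$ modulo the prime above $p$.

\begin{theo}[Theorem \ref{sugawara}]\label{main2}
In the setting of Theorem \ref{main1}, assume that $p$ is regular. Then the central charge $c$ of $\C$ satisfies
\begin{align*}
e^{2\pi ic}=\prod_{W\in\Irr(\C)}\theta_W^{-[\g:W]\,\bar d_W}.
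\end{align*}
\end{theo}

The integrality behind Theorem \ref{main1} has a version for every exponent, see Theorem \ref{exponents}. It leads to our third main result. Let $\C_\wi$ be the largest weakly integral fusion subcategory of $\C$. Let $\spr(\C)$ be the ratio of $\FPdim(\C)$ to its smallest Galois conjugate.

\begin{theo}[Theorem \ref{index}]\label{main3}
For every $N$ there is a constant $\kappa(N)$ such that every modular category $\C$ of exponent dividing $N$ satisfies
\begin{align*}
\spr(\C)\leq\frac{\FPdim(\C)}{\FPdim(\C_\wi)}\leq\spr(\C)^{\kappa(N)}.
\end{align*}
\end{theo}

The closest earlier result known to us is due to Li \cite{Li}, who bounded this index by $\exp(90\,\mathrm{rank}(\C)^8)$. Theorem \ref{main3} does not involve the rank, and for a fixed exponent it determines the index up to a bounded power. Quantum group categories of prime exponent were recognized by Ng, Wang and Zhang \cite{NWZ} under the hypothesis that the Galois action is transitive. We make no such hypothesis, but we answer Question \ref{question} only in the Grothendieck ring. We do not prove that the coefficients of $\g$ are non-negative or that $\g$ carries a Lie bracket, and we obtain no classification.

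The method is to take $p$-adic logarithms of the Galois conjugates of the unit object. It was suggested by the theory of cannibalistic classes \cite{AT}. The congruence between indicators and multiplicities that we use goes back to the proofs of Cauchy's theorem in \cite{KSZ,BNRW}. The product argument in Theorem \ref{index} is modelled on that of Blichfeldt \cite{Bl}, and the determinant argument in Lemma \ref{determinant} on that of Vafa \cite{Va}.

Section \ref{section2} collects the facts on modular categories and cyclotomic fields that we need. In section \ref{section3} we bound the denominators of logarithms of units of $\Gr(\C)$ and prove Theorem \ref{main3}. In section \ref{section4} we specialize to prime exponent and prove Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries}\label{section2}
Our general references are \cite{EGNO} for modular categories and \cite{Wa} for cyclotomic fields. Fix a positive integer $N$, and put
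\begin{align*}
\zeta_N:=e^{2\pi i/N},\quad F:=\Q(\zeta_N)\cap\mathbb{R},\quad G:=\Gal(F/\Q),\quad n:=|G|.
\end{align*}
From now on $\C$ is a modular category of exponent dividing $N$. The symbol $\Z_p$ denotes the ring of $p$-adic integers.

\subsection{Modular categories}
For $X,W\in\Irr(\C)$, let $s_{WX}$ be the trace of the double braiding on $W\otimes X$. The ring homomorphisms $\Gr(\C)\to\mathbb{C}$ are the distinct maps $\chi_X(W)=s_{WX}/d_X$. They take values in $\Z[\zeta_N]$ \cite[Proposition 5.7]{NS} and satisfy
\begin{align*}
\chi_X(W^*)=\overline{\chi_X(W)},\qquad|\chi_X(W)|\leq\FPdim(W).
\end{align*}
The dimensions $d_X$ are real and non-zero. The formal codegree of $\chi_X$ is
\begin{align*}
f_X:=\sum_W|\chi_X(W)|^2=\frac{\dim(\C)}{d_X^2},
\end{align*}
a totally positive algebraic integer of $F$. The characters identify $\Gr(\C)\otimes\mathbb{C}$ with the algebra of functions on $\Irr(\C)$, and
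\begin{align}\label{inversion}
[x:W]=\sum_{X}\frac{\chi_X(x)\chi_X(W^*)}{f_X}.
\end{align}
In particular $\sum_X1/f_X=1$. Let $P$ be the simple object with $\chi_P=\FPdim$, so that $f_P=\FPdim(\C)$.

By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, $\dim(\C)$ is a unit at every prime that does not divide $N$. Hence so are its divisors $d_X$ and $f_X$.

The Gauss sum $\tau:=\sum_X\theta_Xd_X^2$ satisfies $\tau\bar\tau=\dim(\C)$. The number $\xi:=\tau/\sqrt{\dim(\C)}$ is a root of unity. The central charge $c\in\Q/8\Z$ is defined by $\xi=e^{2\pi ic/8}$.

\subsection{Galois conjugates of the unit object}
An automorphism $\sigma$ of $\overline{\Q}$ defines a permutation $\hat\sigma$ of $\Irr(\C)$ by $\chi_{\hat\sigma X}=\sigma\circ\chi_X$ \cite{CG}. Thus $f_{\hat\sigma X}=\sigma(f_X)$. The object $Y_\sigma:=\hat\sigma(\one)$ depends only on the image of $\sigma$ in $G$. The next lemma is known \cite{Os,Li}, and we recall the short proof.

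\begin{lemm}\label{unit}
The object $Y_\sigma$ is self-dual, and its class is a unit of $\Gr(\C)$. Moreover,
\begin{align*}
\chi_X(Y_\sigma)=d_{Y_\sigma}\frac{\sigma(d_X)}{d_X},\qquad\chi_X(Y_\sigma)^2=\frac{f_X}{\sigma(f_X)}.
\end{align*}
\end{lemm}
\begin{proof}
By definition $s_{XY_\sigma}=d_{Y_\sigma}\sigma(d_X)$. This gives the first equation, because $s$ is symmetric. The second follows, since $d_{Y_\sigma}^2=\dim(\C)/\sigma(\dim(\C))$. All character values of $Y_\sigma$ are real, so $Y_\sigma$ is self-dual. They are algebraic integers of norm $\pm1$, so multiplication by $Y_\sigma$ on $\Gr(\C)$ has determinant $\pm1$.
\end{proof}

Let $\B$ be the fusion subcategory generated by the objects $Y_\sigma\otimes Y_\sigma$. Its centralizer $\B'$ is the largest weakly integral subcategory $\C_\wi$ \cite[Proposition 3.5]{Li}. Hence
\begin{align}\label{dimB}
\FPdim(\B)=\FPdim(\C)/\FPdim(\C_\wi).
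\end{align}

\begin{lemm}[{\cite[Lemma 3.4]{Li}}]\label{mass}
Let $\Omega$ be the set of $X\in\Irr(\C)$ such that $f_X/f_P\in\Q$. Then
$\sum_{X\in\Omega}1/f_X=1/\FPdim(\B)$.
\end{lemm}
\begin{proof}
By Lemma \ref{unit}, $X\in\Omega$ if and only if $\chi_X$ agrees with $\FPdim$ on every $Y_\sigma^2$. By the triangle inequality, this holds if and only if they agree on $\Gr(\B)$. The element
\begin{align*}
R:=\FPdim(\B)^{-1}\sum_{W\in\Irr(\B)}\FPdim(W)W
\end{align*}
satisfies $xR=\FPdim(x)R$ for $x\in\Gr(\B)$. So $\chi_X(R)$ is $1$ for $X\in\Omega$ and $0$ otherwise. Now apply \eqref{inversion} to $[R:\one]$.
\end{proof}

By \cite[Theorem II]{DLN}, there is a root of unity $t$ with $t^{24}=\xi^{-8}$ such that $t\theta_{\hat\sigma X}=\sigma^2(t\theta_X)$ for all $\sigma$ and $X$. Taking $X=\one$, we get
\begin{align}\label{twist}
\theta_{Y_\sigma}^{24}=\xi^8/\sigma^2(\xi^8).
\end{align}

\subsection{Generalized Frobenius-Schur indicators}\label{indicators}
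Let $W\in\Irr(\C)$. We regard $W$ as a simple object of the Drinfeld center by means of either the braiding or the reverse braiding. Let $V$ be any object of $\C$. For $m\geq0$ and $l\geq1$, Ng and Schauenburg define an endomorphism $E^{(m,l)}$ of $\Hom_\C(W,V^{\otimes m})$ \cite[Section 2]{NS}. Its trace is denoted by $\nu^W_{m,l}(V)$.

For $m\geq1$, the map $E:=E^{(m,1)}$ is the rotation. It carries an outer $V$-strand around to the opposite end, crossing the $W$-strand by the half-braiding. One has $E^{(m,l)}=E^l$ and $E^m=\theta_W^{\pm1}$, where the sign depends on the chosen half-braiding. For $m=0$, one has $\nu_{0,1}^{\one}(V)=\dim(V)$ and $\nu_{0,1}^W(V)=0$ if $W\neq\one$.

We need the following periodicity:
\begin{align}\label{periodic}
\nu^W_{m,l}(V)=\nu^W_{m',l'}(V)\quad\text{if }\gcd(m,l)=\gcd(m',l')=1,\ (m,l)\equiv(m',l')\bmod N.
\end{align}
Indeed, two such vectors lie in one orbit of the principal congruence subgroup $\Gamma(N)$ \cite[Lemma 1.41]{Sh}. The indicators are equivariant for the $SL_2(\Z)$-representation of the center \cite[Theorem 5.4]{NS}, and this representation is trivial on $\Gamma(N)$ \cite[Theorem 6.7]{NS}.

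\subsection{Units and $p$-adic $L$-values}\label{numbers}
Let $\log_p$ be the $p$-adic logarithm, normalized by $\log_pp=0$. Let $U$ be the group of totally positive units of $F$, which is free abelian of rank $n-1$. Fix an embedding $\iota:F\to\overline{\Q}_p$. Brumer's theorem \cite[Theorem 5.25]{Wa} says that the $p$-adic regulator of $F$ is non-zero. Equivalently, the maps $u\mapsto\log_p\iota\sigma(u)$, $\sigma\in G$, span $\Hom(U,\overline{\Q}_p)$.

Now let $N=p\geq5$ be prime, so that $n=(p-1)/2$. Put $\zeta:=\zeta_p$, $\varpi:=\zeta-1$ and
\begin{align*}
\eta_a:=(1-\zeta^a)(1-\zeta^{-a})=\Big(2\sin\frac{\pi a}{p}\Big)^2,\qquad1\leq a\leq n.
\end{align*}
Every unit of $\Q(\zeta)$ is a root of unity times a real unit, and the real cyclotomic units have index $h_p^+$ in the real units \cite[Proposition 1.5, Theorem 8.2]{Wa}. It follows that the $\eta_a$ are multiplicatively independent. It also follows that if $\alpha\in\Q(\zeta)$ is a unit away from $p$, then
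\begin{align}\label{cyclotomic}
\alpha\bar\alpha=\prod_a\eta_a^{m_a},\qquad\text{with }h_p^+m_a\in\Z\text{ and }\sum_am_a=v_\varpi(\alpha).
\end{align}

Let $\sigma_b$ be the automorphism $\zeta\mapsto\zeta^b$ of $\Q_p(\zeta)$, and $\omega$ the Teichm\"uller character. Consider the orthogonal idempotents
\begin{align*}
\varepsilon_k:=\frac1{p-1}\sum_{b=1}^{p-1}\omega(b)^{-k}\sigma_b,\qquad 0\leq k\leq p-2.
\end{align*}
Let $\Sigma:=\{2,4,\dots,p-3\}$. For $k\in\Sigma$, let $L_k:=L_p(1,\omega^k)$ be the value at $1$ of the $p$-adic $L$-function. The Gauss sums of $\omega^k$ and $\omega^{-k}$ have product $p$, so Leopoldt's formula \cite[Theorem 5.18]{Wa} can be written as
\begin{align}\label{leopoldt}
\varepsilon_k\log_p(1-\zeta)=-L_k\,\varepsilon_k\zeta.
\end{align}
The number $L_k$ is a non-zero element of $\Z_p$, and $L_k\equiv-B_k/k\bmod p$, where $B_k$ is the Bernoulli number \cite[Theorem 5.11, Corollaries 5.13 and 5.30]{Wa}. We define $e(p):=\max_{k\in\Sigma}v_p(L_k)$. By Kummer's criterion, $e(p)=0$ if and only if $p$ is regular.

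\section{On the units of the Grothendieck ring}\label{section3}
In this section the exponent is arbitrary. We first show that it controls the Frobenius map of $\Gr(\C)$ modulo a prime.

\begin{lemm}\label{frobenius}
Let $p$ be a prime, and write $N=p^aN'$ with $a\geq1$ and $p\nmid N'$. Let $s\geq1$ satisfy $p^s\equiv1\bmod N'$. Then
\begin{align*}
x^{p^{a+s}}\equiv x^{p^a}\mod p\Gr(\C)\qquad\text{for all }x\in\Gr(\C).
\end{align*}
\end{lemm}
\begin{proof}
Every residue class modulo $p\Gr(\C)$ contains the class of an object $V$, so we may assume $x=V$. Let $W\in\Irr(\C)$ and $k\geq0$. The rotation $E$ of $\Hom_\C(W,V^{\otimes p^k})$ satisfies $E^{p^kN}=1$. Hence the order of $E^{N'}$ is a power of $p$, and all its eigenvalues are congruent to $1$ modulo any prime above $p$. Modulo such a prime,
\begin{align*}
[V^{p^k}:W]\equiv\nu^W_{p^k,N'}(V).
\end{align*}
The vectors $(p^a,N')$ and $(p^{a+s},N')$ are primitive and congruent modulo $N$. By \eqref{periodic}, the integers $[V^{p^a}:W]$ and $[V^{p^{a+s}}:W]$ are congruent modulo $p$.
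\end{proof}

After choosing an embedding $\Q(\zeta_N)\subset\overline{\Q}_p$, we extend each $\chi_X$ linearly to $\Gr(\C)\otimes\overline{\Q}_p$. By \eqref{inversion}, an element of this algebra is determined by its character values.

\begin{prop}\label{logarithm}
Let $p$ and $a$ be as in Lemma \ref{frobenius}, and let $x$ be a unit of $\Gr(\C)$. Then there is an element
\begin{align*}
\log_px\in p^{1-a}\Gr(\C)\otimes\Z_p
\end{align*}
such that $\chi_X(\log_px)=\log_p\chi_X(x)$ for all $X\in\Irr(\C)$.
\end{prop}
\begin{proof}
Put $q:=p^a(p^s-1)$. Since $x$ is a unit, Lemma \ref{frobenius} gives $x^q=1+pz$ with $z\in\Gr(\C)$. Define
\begin{align*}
\log_px:=\frac1q\sum_{k\geq1}(-1)^{k-1}\frac{p^kz^k}{k}.
\end{align*}
The series converges in $p\Gr(\C)\otimes\Z_p$, and $v_p(q)=a$. The characters are continuous ring homomorphisms, so they take the stated values.
\end{proof}

Now we attach to each simple object $X$ the element
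\begin{align*}
u_X:=\prod_{\sigma\in G}\frac{f_X}{\sigma(f_X)}=\frac{f_X^n}{\mathrm{N}_{F/\Q}(f_X)}.
\end{align*}
It lies in $U$ by Lemma \ref{unit}. The next theorem says that its exponents, in any basis of $U$, behave like character values.

\begin{theo}\label{exponents}
For every homomorphism $\lambda:U\to\Z$ there is a positive integer $C$, depending only on $N$ and $\lambda$, with the following property. For every modular category $\C$ of exponent dividing $N$, there is $x\in\Gr(\C)\otimes\Z[\zeta_N]$ such that
\begin{align*}
\chi_X(x)=C\lambda(u_X)\qquad\text{for all }X\in\Irr(\C).
\end{align*}
\end{theo}
\begin{proof}
Let $x_0\in\Gr(\C)\otimes\Q(\zeta_N)$ be the element with $\chi_X(x_0)=\lambda(u_X)$. By \eqref{inversion} and the Cauchy theorem, its coefficients are integral at all primes not dividing $N$.

Let $p$ divide $N$, and let $\iota:\Q(\zeta_N)\to\overline{\Q}_p$ be an embedding. By Brumer's theorem there are $c_\sigma\in\overline{\Q}_p$, independent of $\C$, such that
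\begin{align*}
\lambda(u)=\sum_{\sigma\in G}c_\sigma\log_p\iota\sigma(u)\qquad\text{for all }u\in U.
\end{align*}
By Lemma \ref{unit}, the element $w_\sigma:=\prod_{\gamma\in G}Y_\gamma^2Y_\sigma^{-2}$ is a unit of $\Gr(\C)$, and
\begin{align*}
\chi_X(w_\sigma)=\prod_{\gamma\in G}\frac{\sigma(f_X)}{\gamma(f_X)}=\sigma(u_X).
\end{align*}
Comparing character values, we get $\iota(x_0)=\sum_\sigma c_\sigma\log_pw_\sigma$. By Proposition \ref{logarithm}, all coefficients of $\iota(x_0)$ have valuation at least $1-v_p(N)+\min_\sigma v_p(c_\sigma)$. This bound does not depend on $\C$. There are finitely many pairs $(p,\iota)$, so one integer $C$ makes $Cx_0$ integral for all $\C$.
\end{proof}

\begin{theo}\label{index}
There is a constant $\kappa(N)$ such that every modular category $\C$ of exponent dividing $N$ satisfies
\begin{align*}
\spr(\C)\leq\FPdim(\C)/\FPdim(\C_\wi)\leq\spr(\C)^{\kappa(N)}.
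\end{align*}
\end{theo}
\begin{proof}
Put $\Delta:=\spr(\C)=\max_\sigma f_P/\sigma(f_P)$ and $\beta:=\FPdim(\B)$. By \eqref{dimB} we have to estimate $\beta$. Since $f_P/\beta$ is an integer,
\begin{align}\label{ratio}
\beta/\sigma(\beta)=f_P/\sigma(f_P)\qquad\text{for all }\sigma\in G.
\end{align}
Lemma \ref{mass} gives $1/\sigma(\beta)=\sum_{X\in\Omega}1/f_{\hat\sigma X}\in(0,1]$. Hence $\beta\geq\Delta$.

For the upper bound, embed $U$ by $u\mapsto(\log\sigma(u))_\sigma$ as a full lattice in the hyperplane $H\subset\mathbb{R}^G$ of vectors with sum zero. Consider the closed cone
\begin{align*}
Q:=\{z\in H\mid z_1\geq z_\sigma\text{ for all }\sigma\in G\}.
\end{align*}
The functional $z\mapsto z_1$ is positive on $Q\setminus\{0\}$. This is an open condition on functionals, so there is a homomorphism $\lambda:U\to\Z$ whose linear extension is positive on $Q\setminus\{0\}$. Fix such a $\lambda$, depending only on $N$, and let $C$ be given by Theorem \ref{exponents}.

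By Lemma \ref{unit},
\begin{align}\label{perron}
\frac{f_X}{\sigma(f_X)}=\chi_X(Y_\sigma)^2\leq\FPdim(Y_\sigma)^2=\frac{f_P}{\sigma(f_P)}\leq\Delta.
\end{align}
As $u_X/\sigma(u_X)=(f_X/\sigma(f_X))^n$, the first inequality shows that $u_P/u_X\in Q$. Therefore $\ell(X):=\lambda(u_P)-\lambda(u_X)$ is a non-negative integer. It vanishes exactly when $u_X=u_P$, that is, when $X\in\Omega$.

Applying \eqref{perron} to all Galois conjugates of $X$, we see that any two conjugates of $f_X$ have ratio at most $\Delta$. Hence $|\log\sigma(u_X)|\leq n\log\Delta$ for all $\sigma$ and $X$. So
\begin{align*}
M:=\max_X\ell(X)\leq\kappa_1\log\Delta,
\end{align*}
where $\kappa_1$ depends only on $N$.

By Theorem \ref{exponents}, there is $x\in\Gr(\C)\otimes\Z[\zeta_N]$ with $\chi_X(x)=C\ell(X)$. The element $\prod_{i=1}^M(Ci-x)$ has character value $C^MM!$ on $\Omega$ and $0$ elsewhere. By \eqref{inversion} and Lemma \ref{mass}, its coefficient at $\one$ is $C^MM!/\beta$. So this number is an algebraic integer.

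Now $\beta$ divides $f_P$, so it is a unit at all primes not dividing $N$. Since $v_p(M!)\leq M$ for every prime $p$, it follows that $\beta$ divides $(CN)^M$. By \eqref{ratio},
\begin{align*}
\beta\leq\Delta\cdot\mathrm{N}_{F/\Q}(\beta)^{1/n}\leq\Delta(CN)^M\leq\Delta^{1+\kappa_1\log(CN)}.
\end{align*}
This proves the upper bound.
\end{proof}

\begin{remk}
The constant must depend on $N$. Let $\mathcal{F}$ be the Fibonacci category and $\varphi$ the golden ratio. Let $\C$ be the Drinfeld center of $\A:=\mathcal{F}^{\boxtimes k}\rtimes S_k$. Then $\FPdim(\C)=(k!)^2(\varphi+2)^{2k}$ and $\spr(\C)=\varphi^{4k}$.

The simple objects of $\A$ have dimensions $\varphi^i$, so the image in $\A$ of a simple object of $\C_\wi$ is a sum of elements of $S_k$. This sum commutes with each factor $\mathcal{F}$, so it is a multiple of $\one$. Thus $\C_\wi=\mathrm{Rep}(S_k)$. Its index $k!(\varphi+2)^{2k}$ is not bounded by a fixed power of $\spr(\C)$.
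\end{remk}

\section{Structure of modular categories of prime exponent}\label{section4}
In this section $N=p\geq5$ is a prime, and we use the notation of subsection \ref{numbers}. We write $Y_b:=Y_{\sigma_b}$. Let $\bar d:\Gr(\C)\to\mathbb{F}_p$ be the dimension modulo $\varpi$.

\begin{lemm}\label{local}
For every object $V$, we have $V^p\in\Z\cdot\one+p\Gr(\C)$. For every $X\in\Irr(\C)$, there is an integer $j(X)\geq0$ such that $d_X/p^{j(X)}$ is an algebraic unit.
\end{lemm}
\begin{proof}
Let $W\neq\one$ be simple. By \eqref{periodic},
\begin{align}\label{tracezero}
\nu^W_{p,1}(V)=\nu^W_{0,1}(V)=0.
\end{align}
The rotation of $\Hom_\C(W,V^{\otimes p})$ therefore has trace zero, and its order divides $p^2$. So $p$ divides $[V^p:W]$, which is the first assertion.

It follows that $\chi_X(V)\equiv\chi_X(V)^p\equiv[V^p:\one]\bmod\varpi$. Thus all characters are congruent modulo $\varpi$. In particular $\chi_X(Y_b)\equiv d_{Y_b}$, and $d_{Y_b}$ is a unit. By Lemma \ref{unit},
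\begin{align*}
1\equiv\frac{\sigma_b(d_X)}{d_X}\equiv b^{v_\varpi(d_X)}\mod\varpi
\end{align*}
for all $b$ prime to $p$. Hence $p-1$ divides $v_\varpi(d_X)$. Since $d_X$ is a unit away from $p$, the second assertion follows.
\end{proof}

We can now construct the adjoint element.

\begin{theo}\label{denominator}
There is a unique $\g\in\Gr(\C)\otimes\Q$ satisfying \eqref{formula}. With $v:=v_\varpi(\tau)$, we have
\begin{align}\label{explicit}
\g=\frac vn\cdot\one-\frac2{p-1}\sum_{k\in\Sigma}\frac1{L_k}\sum_{b=1}^{p-1}\omega(b)^{-k}\log_pY_b
\end{align}
in $\Gr(\C)\otimes\Q_p$. Moreover, $h_p^+p^{e(p)}\g\in\Gr(\C)$.
\end{theo}
\begin{proof}
By Lemma \ref{local}, the number $p^{-j(X)}d_X/\tau$ is a unit away from $p$, and its valuation at $\varpi$ is $-v$. By \eqref{cyclotomic}, there are unique rational numbers $m_a(X)$ such that
\begin{align}\label{defm}
\frac{p^{-2j(X)}}{f_X}=\prod_{a=1}^n\eta_a^{m_a(X)},
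\end{align}
and they satisfy $h_p^+m_a(X)\in\Z$ and $\sum_am_a(X)=-v$. So \eqref{formula} holds for exactly one element $\g$ of $\Gr(\C)\otimes\mathbb{C}$, the one with
\begin{align*}
\chi_X(\g)=\sum_{a=1}^nm_a(X)(\zeta^a+\zeta^{-a}).
\end{align*}

The Galois group permutes the numbers $\eta_a$ and the numbers $\zeta^a+\zeta^{-a}$ in the same way. Also $j(\hat\sigma X)=j(X)$, because $f_X/\sigma(f_X)$ is a unit. Hence $\sigma(\chi_X(\g))=\chi_{\hat\sigma X}(\g)$, and \eqref{inversion} shows that the coefficients of $\g$ are rational. The numbers $h_p^+\chi_X(\g)$ are algebraic integers and the $f_X$ are units away from $p$. So \eqref{inversion} also gives
\begin{align}\label{away}
h_p^+\g\in\Gr(\C)\otimes\Z[1/p].
\end{align}

To prove \eqref{explicit}, we decompose $\chi_X(\g)$ under the idempotents $\varepsilon_k$. Those with $k$ odd annihilate it, as it is fixed by $\sigma_{-1}$. For $k=0$ we have
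\begin{align*}
\varepsilon_0\chi_X(\g)=-\frac1n\sum_am_a(X)=\frac vn.
\end{align*}
Let $k\in\Sigma$. Applying $\sigma_a+\sigma_{-a}$ to \eqref{leopoldt} gives $\varepsilon_k\log_p\eta_a=-L_k\varepsilon_k(\zeta^a+\zeta^{-a})$. Take logarithms in the $h_p^+$-th power of \eqref{defm}. Since $\log_pp=0$, we obtain
\begin{align*}
\varepsilon_k\log_pf_X=L_k\,\varepsilon_k\chi_X(\g).
\end{align*}
On the other hand, Lemma \ref{unit} gives $\sigma_b(\log_pf_X)=\log_pf_X-2\chi_X(\log_pY_b)$. As $\sum_b\omega(b)^{-k}=0$,
\begin{align*}
\varepsilon_k\log_pf_X=-\frac2{p-1}\sum_b\omega(b)^{-k}\chi_X(\log_pY_b).
\end{align*}
Dividing by $L_k$ and summing over $k$, we see that the two sides of \eqref{explicit} have the same character values. So they are equal.

Finally, Proposition \ref{logarithm} with $a=1$ says that $\log_pY_b\in\Gr(\C)\otimes\Z_p$. By \eqref{explicit}, $p^{e(p)}\g\in\Gr(\C)\otimes\Z_p$. Together with \eqref{away}, this gives $h_p^+p^{e(p)}\g\in\Gr(\C)$.
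\end{proof}

\begin{exam}\label{examples}
(1) We have $1=-\sum_a(\zeta^a+\zeta^{-a})$ and $p^{-1}=\prod_a\eta_a^{-1}$. So \eqref{weyl} has the form \eqref{formula}, with $j=0$. For these categories $\g$ is therefore the adjoint object $\mathfrak{l}$.

(2) If $\C$ is integral of dimension $p^k$, then $d_X^2=p^{2j(X)}$ and all $m_a(X)$ equal $-k$. Thus $\g=k\cdot\one$. This matches the composition factors of the adjoint representation of a nilpotent Lie algebra of dimension $k$.

(3) By uniqueness, $\g_{\C\boxtimes\D}=\g_\C\boxtimes\one+\one\boxtimes\g_\D$.
\end{exam}

The following corollary is an analogue of Engel's theorem.

\begin{coro}
The simple objects $W$ with $[\g:W]\neq0$ generate the centralizer of $\C_\wi$. In particular, $\C$ is nilpotent if and only if $\g$ is a multiple of $\one$.
\end{coro}
\begin{proof}
Let $X,X'\in\Irr(\C)$. By \eqref{defm}, $\chi_X(\g)=\chi_{X'}(\g)$ if and only if $p^{2j(X)}f_X=p^{2j(X')}f_{X'}$. The ratio of these two numbers is a positive unit, so they are equal if and only if $f_X/f_{X'}\in\Q$. By Lemma \ref{unit}, this means that $\chi_X$ and $\chi_{X'}$ agree on all $Y_b^2$.

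A unital subalgebra of the algebra of functions on a finite set is determined by the points it separates. So $\g$ generates the same subalgebra of $\Gr(\C)\otimes\mathbb{C}$ as the elements $Y_b^2$. Hence the simple objects occurring in $\g$ generate $\B=\C_\wi'$.

Thus $\g$ is a multiple of $\one$ if and only if $\C$ is weakly integral. In that case $\FPdim(\C)$ is a power of $p$, so $\C$ is nilpotent \cite[Theorem 8.28]{ENO}. Conversely, nilpotent fusion categories are weakly integral.
\end{proof}

We turn to the central charge. Write $\theta_W=\zeta^{h_W}$ with $h_W\in\mathbb{F}_p$. Define a $\Z_p$-linear map
\begin{align*}
\partial:\Gr(\C)\otimes\Z_p\to\mathbb{F}_p,\qquad\partial(W):=h_W\bar d_W\quad\text{for }W\in\Irr(\C).
\end{align*}
It plays the role of the Dynkin index.

\begin{lemm}\label{determinant}
Let $Y$ be a self-dual simple object whose class is a unit of $\Gr(\C)$. Then $\partial(\log_pY)=h_Y$.
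\end{lemm}
\begin{proof}
By Lemma \ref{local}, $Y^p=m\cdot\one+pZ$ with $m:=[Y^p:\one]$ and $Z\in\Gr(\C)$. Applying $\bar d$ gives $m=\bar d_Y\neq0$ in $\mathbb{F}_p$. Since $p$ is odd,
\begin{align*}
\log_pY=\frac{\log_pm}{p}\cdot\one+\frac1p\log\Big(\one+\frac{pZ}m\Big)\equiv\frac{\log_pm}{p}\cdot\one+\frac Zm\mod p.
\end{align*}
As $\partial(\one)=0$, it suffices to prove that $\partial(Z)=h_Y\bar d_Y$.

Let $W$ be simple, and let $E_W$ be the rotation of $\Hom_\C(W,Y^{\otimes p})$. The half-braiding of $W$ comes from $\C$, so the rotated strand can be slid across the morphism. It then crosses the other $p-1$ strands and acquires one twist. We choose the half-braiding for which these crossings are positive. Then $E_W$ is $\theta_Y$ times a product of the $p-1$ elementary braidings, each taken once, and $E_W^p=\theta_W$. We compute $\det E_W$ in two ways.

First, let $W\neq\one$, and choose $\mu$ with $\mu^p=\theta_W$. The eigenvalues of $E_W$ are among the numbers $\mu\zeta^i$, $0\leq i<p$. By \eqref{tracezero} the trace is zero, so they all have the same multiplicity, namely $[Z:W]$. Hence
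\begin{align}\label{det}
\det E_W=\theta_W^{[Z:W]}.
\end{align}
For $W=\one$, the trace is $\nu^{\one}_{p,1}(Y)=d_Y$ by \eqref{periodic}. It is real, so the eigenvalues $\zeta^i$ and $\zeta^{-i}$ have equal multiplicities. Thus $\det E_{\one}=1$, and \eqref{det} holds in this case too.

Second, the elementary braidings are conjugate in the braid group, so they have the same determinant. The square of the first one acts by $\theta_V\theta_Y^{-2}$ on the summand indexed by a simple object $V\subset Y\otimes Y$. This summand has dimension $[Y^2:V][VY^{p-2}:W]$. Computing $(\det E_W)^2$ in this way and comparing with \eqref{det}, we get in $\mathbb{F}_p$
\begin{align*}
2h_W[Z:W]=2h_Y[Y^p:W]+(p-1)\sum_V(h_V-2h_Y)[Y^2:V][VY^{p-2}:W].
\end{align*}
Multiply by $\bar d_W$ and sum over $W$. The result is
\begin{align*}
2\partial(Z)=2h_Y\bar d_Y^{\,p}-\bar d_Y^{\,p-2}\delta,\qquad\text{where }\delta:=\sum_V(h_V-2h_Y)[Y^2:V]\bar d_V.
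\end{align*}

It remains to show that $\delta=0$. We have
\begin{align*}
s_{YY}-d_Y^2=\sum_V[Y^2:V]d_V(\theta_V\theta_Y^{-2}-1)\equiv\varpi\delta\mod\varpi^2.
\end{align*}
The left side is real, because $Y$ is self-dual. A real element of $\Z[\zeta]$ that is divisible by $\varpi$ is divisible by $\varpi^2$. Hence $\delta=0$, and $\partial(Z)=h_Y\bar d_Y$.
\end{proof}

If $p$ is regular, then the coefficients of $\g$ are $p$-integral by \eqref{explicit}. So they can be reduced modulo $p$ and used as exponents of $p$-th roots of unity.

\begin{theo}\label{sugawara}
Assume that $p$ is regular. Then
\begin{align*}
e^{2\pi ic}=\prod_{W\in\Irr(\C)}\theta_W^{-[\g:W]\,\bar d_W}.
\end{align*}
\end{theo}
\begin{proof}
The number $\xi^2=\tau/\bar\tau$ is a root of unity in $\Q(\zeta)$. So $e^{2\pi ic}=\xi^8=\zeta^\gamma$ for some $\gamma\in\mathbb{F}_p$, and we must show that $\partial(\g)=-\gamma$. By Lemma \ref{unit}, Lemma \ref{determinant} and \eqref{twist},
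\begin{align*}
\partial(\log_pY_b)=h_{Y_b}=\frac{(1-b^2)\gamma}{24}.
\end{align*}
All $L_k$ are units of $\Z_p$, so we may apply $\partial$ to \eqref{explicit} term by term:
\begin{align*}
\partial(\g)=-\frac{\gamma}{12}\sum_{k\in\Sigma}\frac1{L_k}\cdot\frac1{p-1}\sum_{b=1}^{p-1}b^{-k}(1-b^2).
\end{align*}
In $\mathbb{F}_p$, the average over $b$ equals $-1$ for $k=2$, and it equals $0$ for the other $k\in\Sigma$. Since $L_2\equiv-B_2/2=-1/12\bmod p$, we conclude that $\partial(\g)=\gamma/(12L_2)=-\gamma$.
\end{proof}

\begin{remk}
For the categories in Example \ref{examples}(1) we have $\bar d_{\mathfrak{l}}=\dim(\mathfrak{l})\bmod p$. Theorem \ref{sugawara} then reads $c\equiv-h\dim(\mathfrak{l})/p\bmod\Z$, which is the Sugawara formula. For the Fibonacci category, $\g$ is the non-trivial simple object, $\theta_\g=e^{4\pi i/5}$ and $\bar d_\g=3$. The theorem gives $c\equiv-6/5$, in agreement with the value $c=14/5$.

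We do not know whether the factor $h_p^+p^{e(p)}$ in Theorem \ref{denominator} is ever needed, or whether $\g$ is always the class of an object.
\end{remk}

\end{document}
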